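# FLEXIBLE SUSPENSIONS OVER HEXAGONS CIRCUMSCRIBED ABOUT AN ELLIPSE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof that the suspension with a hexagonal equator found by Alexandrov and Connelly is flexible. In a flat position its poles are the foci of an ellipse, its equator is circumscribed about that ellipse, and opposite vertices of the equator lie on a common confocal hyperbola. Under a condition on quadrants, every such configuration flexes, because the angles around the axis of the suspension cancel in elliptic coordinates. The same cancellation shows that all Dehn invariants vanish during the flex.

## § 1. INTRODUCTION

A polyhedral surface with triangular faces in Euclidean 3-space is called *flexible* if it admits a continuous deformation that preserves every edge length and is not a rigid motion. Self-intersections are allowed.

The first examples were the octahedra of R. Bricard [3]. Each of them is a suspension over a quadrilateral. The following later results concern us here.

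(1) In 1974 R. Connelly [4] studied flexible suspensions through the condition that *the angles subtended by the equatorial edges at the line through the poles add up to a multiple of $2\pi$*.

(2) In 2009 V. Alexandrov and R. Connelly [2] gave the edge lengths of a suspension $\mathcal S$ and proved that *$\mathcal S$ is a non-trivial flexible suspension with a hexagonal equator*. Their proof uses the branch points of Connelly's equation, a flow on a graph, the group law on a cubic curve, and a case analysis of flat positions.

(3) A. A. Gaifullin and L. Ignashchenko [5] proved that *the Dehn invariants of every flexible polyhedron are constant during a flex*. So a second assertion of [2], that a Dehn invariant of $\mathcal S$ varies, is false. The error is located in [5].

In this paper we prove the theorem in (2), for $\mathcal S$ itself and for a family containing it. The proof consists of two lemmas on tangents to an ellipse (§ 2) and a folding construction (§ 3). It uses only elementary geometry and the fundamental theorem of calculus. Numerical data are needed only to recognize $\mathcal S$ in the family. In § 4 we replace the false assertion by a direct proof that the Dehn invariants are zero throughout the flex. Tables and formulas of [2] are cited by their numbers in the preprint of May 2009.

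## § 2. A description of circumscribed hexagons

**Basic definitions.**

The *suspension* with *poles* $N,S$ and *equator* $p_1,\dots,p_6$ has the faces $\langle N,p_j,p_{j+1}\rangle$ and $\langle S,p_{j+1},p_j\rangle$, with indices taken modulo 6. These two faces form the $j$th *sector*.

As in [2], two kinds of flexible suspensions count as *trivial*. The first is obtained by subdividing equatorial edges of a smaller suspension, so it has two consecutive collinear equatorial edges. The second is a twice-covered cone, so it has $N=S$.

**Elliptic coordinates.**

Fix $a>b>0$ and put $c=\sqrt{a^2-b^2}$. Let $E$ be the ellipse $x^2/a^2+y^2/b^2=1$ in the plane of the complex variable $x+iy$. Its foci are $N=-c$ and $S=c$. Every point on or outside $E$ can be written as

$$p=A\cos\psi+iB\sin\psi,\qquad A=\sqrt{a^2+s^2},\quad B=\sqrt{b^2+s^2}.$$

Here the real number $s$ is unique up to sign, and $\psi$ is unique modulo $2\pi$. We have

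$$|p-N|=A+c\cos\psi,\qquad |p-S|=A-c\cos\psi. \tag{2.1}$$

Put

$$q=a^2-c^2\cos^2\psi,\qquad m=B\cos\psi+iA\sin\psi.$$

Then $b^2\leqslant q\leqslant a^2$ and $|m|^2=s^2+q$.

**The tangent lines.**

A tangent to $E$ with outer unit normal $\nu=\nu_1+i\nu_2$ has the equation $\nu_1x+\nu_2y=H$, where $H=\sqrt{a^2\nu_1^2+b^2\nu_2^2}$. Its distances from the foci are

$$h=H+c\nu_1,\qquad h'=H-c\nu_1,\qquad\text{so that}\qquad hh'=b^2. \tag{2.2}$$

We direct the tangent by the vector $e=i\nu$ and denote arc length in this direction by $t$.

**Lemma 1.** *Every tangent to $E$ can be smoothly parametrized by $s\in\mathbb R$ in such a way that*

$$\frac{dt}{s^2+q}=\frac{ds}{AB}=\frac{d\psi}{\sqrt q}. \tag{2.3}$$

*The two tangents through a point outside $E$ assign opposite values of $s$ to that point.*

*Proof.* Since $|A\nu_1-iB\nu_2|^2=H^2+s^2$, we may define a smooth function $\psi(s)$ by

$$(A\nu_1-iB\nu_2)(\cos\psi+i\sin\psi)=H+is.$$

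The real part of this equation says that $p$ lies on the tangent. The imaginary part says that $\operatorname{Im}(m\bar\nu)=s$. Hence $\operatorname{Re}(m\bar\nu)=\pm\sqrt q$. This real part never vanishes, and it equals $ab/H>0$ at $s=0$. Therefore

$$m=(\sqrt q+is)\,\nu. \tag{2.4}$$

Differentiating $p$ gives $i\nu\,dt=dp=m\left(\dfrac{s\,ds}{AB}+i\,d\psi\right)$, that is,

$$i\,dt=(\sqrt q+is)\left(\frac{s\,ds}{AB}+i\,d\psi\right).$$

The real part yields the second equality in (2.3) for $s\ne0$, and by continuity for all $s$. The imaginary part then yields the first. Thus $t$ increases with $s$. Since $|p|\to\infty$ as $s\to\pm\infty$, the whole line is covered.

Finally, by (2.4), a point and the sign of $s$ determine $\nu$. So distinct tangents through the point carry opposite signs. $\square$

**The alternating sum.**

Let $p_1,\dots,p_6$ be points of the plane off the line $NS$, with $p_j\neq p_{j+1}$, and let $\ell_j$ be the line $p_jp_{j+1}$. We call this hexagon *balanced* if

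(A) every $\ell_j$ is tangent to $E$, and $\ell_{j-1}\neq\ell_j$;

(B) the coordinates $\psi_j$ of the vertices satisfy $\psi_{j+3}\equiv\psi_j\pmod\pi$.

The hexagon may cross itself, and a point of tangency may lie on the extension of a side. By (A) the vertices lie outside $E$. Condition (B) holds when opposite vertices lie on a common hyperbola with foci $N,S$, in the same quadrant or in opposite quadrants.

**Lemma 2.** *For a balanced hexagon and any continuous functions $F$ on $[0,\infty)$ and $G$ on $[b^2,a^2]$,*

$$\sum_{j=1}^6(-1)^j\int_{p_j}^{p_{j+1}}\frac{F(s^2)+G(q)}{s^2+q}\,dt=0. \tag{2.5}$$

*Proof.* Write the sum as $I(F)+J(G)$, separating the two terms of the numerator.

Let $s_j$ be the value of $s$ at $p_j$ on $\ell_j$. By Lemma 1, the value at $p_{j+1}$ on $\ell_j$ is $-s_{j+1}$. The function $\Phi(s)=\int_0^sF(s^2)\,ds/(AB)$ is odd, so (2.3) gives

$$I(F)=-\sum_{j=1}^6(-1)^j\bigl(\Phi(s_j)+\Phi(s_{j+1})\bigr)=0.$$

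By (2.3) again, $J(G)$ is an alternating sum of integrals of the $\pi$-periodic form $G(q)\,d\psi/\sqrt q$. The sides $j$ and $j+3$ enter with opposite signs, and by (B) their limits of integration agree modulo $\pi$. Hence

$$J(G)=k\int_0^\pi\frac{G(q)}{\sqrt q}\,d\psi$$

for an integer $k$ that does not depend on $G$. But $J(1)$ and $I(1)$ are the same sum of integrals, so $J(1)=0$. Thus $k=0$. $\square$

**Examples.**

Every ellipse has a four-parameter family of balanced hexagons. Put $\Psi(\psi)=\int_0^\psi d\psi/\sqrt q$ and $T=\Psi(\pi)$. By (2.3), the quantity

$$w=\Psi(\psi)-\int_0^s\frac{ds}{AB}\pmod{2T}$$

is constant along each tangent. Evaluating it at $s=0$ shows that $w$ is a coordinate on the circle of tangents. At the common point of two tangents, Lemma 1 gives $w+w'\equiv2\Psi(\psi)\pmod{2T}$. So (B) says that $w_{j-1}+w_j\equiv w_{j+2}+w_{j+3}$ for all $j$. This holds for the six tangents

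$$w_1,\quad w_2,\quad w_3,\quad w_1+\omega,\quad w_2-\omega,\quad w_3+\omega .$$

The remaining requirements are $w_j-w_{j-1}\notin T\mathbb Z$, $w_j+w_{j-1}\notin2T\mathbb Z$ and $w_{j+1}-w_{j-1}\notin2T\mathbb Z$. They hold for generic $w_1,w_2,w_3,\omega$.

## § 3. A flexible suspension with a hexagonal equator

Consider the flat suspension whose poles are the foci of $E$ and whose equator is a balanced hexagon. Steps 1–3 show that it is flexible and non-trivial. Steps 4 and 5 show that $\mathcal S$ is of this form.

**Step 1: folding the sectors.**

Separate the six sectors and fix $\varphi\in[0,\pi]$. In the $j$th sector, rotate the face containing $S$ about $\ell_j$ through the angle $\varphi$. Move $S$ above the plane if $j$ is even and below it if $j$ is odd. By (2.2), the new distance $2R$ between the poles satisfies

$$4R^2=4c^2+2hh'(1-\cos\varphi)=4(a^2-\lambda),\qquad \lambda=b^2\cos^2\frac\varphi2 .$$

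This distance is the same for all six sectors.

Let $p\in\ell_j$, and let $\rho$ be its distance from the new line $NS$. The distances (2.1) have not changed, so Heron's formula for the triangle $\langle N,p,S\rangle$ gives

$$R^2\rho^2=(A^2-R^2)(R^2-c^2\cos^2\psi)=(s^2+\lambda)(q-\lambda). \tag{3.1}$$

The components of $p-N$ and $p-S$ perpendicular to $e$ have lengths $h,h'$ and make the angle $\varphi$. Taking the direction of the fold into account, we get

$$\det(p-N,\,p-S,\,e)=(-1)^jb^2\sin\varphi. \tag{3.2}$$

**Step 2: closing the suspension.**

Let $0<\varphi<\pi$, so that $0<\lambda<b^2$. As $p$ moves along $\ell_j$ with velocity $e$, it turns about the axis directed from $N$ to $S$ with angular velocity $\det(p-N,p-S,e)/(2R\rho^2)$. By (3.1) and (3.2), the signed angle about this axis from $p_j$ to $p_{j+1}$ is

$$\theta_j=(-1)^j\,\frac{Rb^2\sin\varphi}{2}\int_{p_j}^{p_{j+1}}\left(\frac1{s^2+\lambda}+\frac1{q-\lambda}\right)\frac{dt}{s^2+q}. \tag{3.3}$$

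Lemma 2 now gives

$$\theta_1+\dots+\theta_6=0. \tag{3.4}$$

Move the folded sectors by orientation-preserving isometries so that they have common poles. Then turn them about the axis, one after another, until each shares the vertex $p_j$ with its predecessor. This is possible because the triangle $\langle N,p_j,S\rangle$ has the same side lengths in both sectors. By (3.4), the sixth sector ends at $p_1$. We obtain a suspension $\mathcal P_\varphi$ with the original edge lengths.

At every vertex $s\ne0$ and $\sin\psi\neq0$, so (3.1) gives $\rho>0$ for all $\varphi\in[0,\pi]$. Hence the angles $\theta_j$, taken modulo $2\pi$, are continuous on the closed interval. It follows that $\mathcal P_\varphi$ is a continuous family for $0\leqslant\varphi\leqslant\pi$, starting from the given flat suspension. The distance between the poles grows from $2c$ to $2a$, so the family is a flex.

**Step 3: excluding the trivial cases.**

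The poles never coincide. Suppose the edges $\langle p_{j-1},p_j\rangle$ and $\langle p_j,p_{j+1}\rangle$ are collinear in some position. Since the faces are rigid, $\ell_{j-1}$ and $\ell_j$ then have the same distances $h,h'$ from the poles. By (2.2) they have the same $\nu_1$. In the plane of $E$ they are therefore mirror images in the line $NS$, and $p_j$ lies on that line. This was excluded, so $\mathcal P_\varphi$ is non-trivial for every $\varphi$.

**Step 4: choosing six tangents.**

Take $a=5$ and $b=7/2$, so that $2c=\sqrt{51}$. Let $\ell_j$ be the tangent

$$(1-\tau_j^2)\frac x5+\frac{4\tau_jy}{7}=1+\tau_j^2,$$

where

$$(\tau_1,\dots,\tau_6)=\left(\frac{315769}{628817},\ -\frac{388438}{95157},\ -\frac{187}{437},\ -7,\ \frac23,\ 1\right).$$

The vertex $p_j=\ell_{j-1}\cap\ell_j$ has the coordinates

$$x_j=5\,\frac{1-\tau_{j-1}\tau_j}{1+\tau_{j-1}\tau_j},\qquad y_j=\frac72\cdot\frac{\tau_{j-1}+\tau_j}{1+\tau_{j-1}\tau_j}.$$

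They are listed in Tab. 1, where

$$(K,L,M)=(182493018091,\ 214208787113,\ 62820339553),$$
$$(K',L',M')=(31054297,\ 37508353,\ 22844303).$$

We check below that the last two columns are $v_j=|p_j-N|-|p_j-S|$ and $u_j=|p_j-N|+|p_j-S|$.

| $j$ | $x_j$ | $y_j$ | $v_j$ | $u_j$ |
|---|---|---|---|---|
| 1 | $\dfrac{5\cdot218\cdot718}{541\cdot873}$ | $\dfrac72$ | $\dfrac{218\sqrt{85}}{873}$ | $\dfrac{1436\sqrt{15}}{541}$ |
| 2 | $-\dfrac{5K}{M}$ | $\dfrac{7L}{2M}$ | $-\sqrt{30}$ | $\dfrac{K\sqrt{170}}{M}$ |
| 3 | $-\dfrac{K'}{M'}$ | $-\dfrac{7L'}{2M'}$ | $-\sqrt2$ | $\dfrac{K'\sqrt{102}}{M'}$ |
| 4 | $-\dfrac{10\cdot218}{873}$ | $-\dfrac{21\cdot541}{2\cdot873}$ | $-\dfrac{218\sqrt{85}}{873}$ | $4\sqrt{15}$ |
| 5 | $-\dfrac{85}{11}$ | $\dfrac{133}{22}$ | $-\sqrt{30}$ | $\dfrac{17\sqrt{170}}{11}$ |
| 6 | $1$ | $\dfrac72$ | $\sqrt2$ | $\sqrt{102}$ |

Tab. 1.

For $0<v^2<51$, the equation $|p-N|-|p-S|=v$ defines the branch of the hyperbola

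$$\frac{4x^2}{v^2}-\frac{4y^2}{51-v^2}=1$$

on which $x$ has the sign of $v$. Note that $51-v_1^2=119\cdot541^2/873^2$. After clearing denominators, the six incidences become the integer identities

$$\begin{aligned}
20\cdot718^2-7\cdot873^2&=17\cdot541^2, &\qquad 20\cdot2^2-7\cdot3^2&=17,\\
10K^2-7L^2&=3M^2, & 10\cdot17^2-7\cdot19^2&=3\cdot11^2,\\
2K'^2-L'^2&=M'^2, & 2-1&=1.
\end{aligned}$$

This confirms the column $v_j$. The column $u_j$ follows from $u_jv_j=2\sqrt{51}\,x_j$.

Opposite vertices have the same $v_j^2$, so they lie on a common confocal hyperbola. The points $p_2,p_5$ lie in the same quadrant, while the pairs $p_1,p_4$ and $p_3,p_6$ lie in opposite quadrants. Hence the hexagon is balanced.

**Step 5: comparing the edge lengths.**

The edges at the poles have lengths $\frac12(u_j+v_j)$ and $\frac12(u_j-v_j)$. These are exactly the entries of [2, Tab. 4]. The coordinates in Tab. 1 give the following lengths $|p_{j+1}-p_j|$ for $j=1,\dots,6$:

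$$\frac{541419683182996345}{29669606628505029},\quad\frac{31635727886833754300}{1435086871311616559},\quad\frac{27288800741}{19943076519},\quad\frac{130585}{9603},\quad\frac{100}{11},\quad\frac{310327}{472293}.$$

These are the equatorial lengths of $\mathcal S$, see [2, (3.8)].

By (3.3), $\theta_j$ has the sign of $(-1)^j(x_jy_{j+1}-x_{j+1}y_j)$. The resulting signs $-,+,+,-,+,-$ are those of [2, Tab. 3]. The edge lengths, these signs and the distance between the poles determine a suspension up to congruence. So $\mathcal P_\varphi$ is the flex of $\mathcal S$ considered in [2], in which $|N-S|^2$ runs from 51 to 100.

We have proved the following.

**Theorem 1.** *A suspension whose poles are the foci of an ellipse and whose equator is a balanced hexagon is flexible and non-trivial. In particular, the Alexandrov–Connelly suspension $\mathcal S$ is a non-trivial flexible suspension with a hexagonal equator.*

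**Comparison with previously known theorems.**

The plan of closing up the angles $\theta_j$ is Connelly's [4], and the data of Step 4 were found by working backwards from the tables of [2].

The separation of variables (2.3) is classical and goes back to Jacobi. For it and for the coordinate $w$, see the accounts of elliptic billiards and the Poncelet grid in [6] and [7].

The ellipse has a precedent among octahedra. In a flat position of a Bricard octahedron of the third type, two opposite vertices are the foci of a conic touching the sides of the remaining quadrilateral; see H. Stachel [9, § 2.1].

G. D. Nelson [8] describes suspensions with even equators modelled on the three Bricard types. His first two types flex by symmetry and have pairs of equal equatorial edges, so they do not include $\mathcal S$. His third type has two flat positions, as $\mathcal S$ does. It is defined by a recursion, with closing conditions imposed at the last stage.

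What we add is the description of $\mathcal S$ by conditions (A) and (B), and the deduction of flexibility from Lemma 2.

## § 4. The Dehn invariants

**The definition.**

Orient the faces as in § 2. Direct an edge as it occurs in the boundary of one of its two faces. Take the angle of rotation about this directed edge that carries the plane of that face to the plane of the other. Modulo $\pi$, and up to a sign common to all edges, this is the dihedral angle used in [2].

Let $f:\mathbb R\to\mathbb R$ be $\mathbb Q$-linear with $f(\pi)=0$. The *Dehn invariant* $D_f$ is the sum, over all edges, of the length times $f$ of the dihedral angle. It vanishes for the flat positions $\varphi=0,\pi$, so let $0<\varphi<\pi$.

**The equatorial edges.**

Let $\hat e_j$ be the vector $(-1)^je$ of the line $\ell_j$, carried along with the $j$th sector. By (3.2), the triple $(p-N,p-S,\hat e_j)$ is positively oriented for every $j$ and every $p\in\ell_j$. So the rotation about $\hat e_j$ from the face containing $N$ to the face containing $S$ has angle $\varphi$.

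Write $p_{j+1}-p_j=t_j\hat e_j$. The $j$th edge then contributes $t_jf(\varphi)$ to $D_f$. Lemma 2 with $F(s^2)=s^2$ and $G(q)=q$ says that $\sum t_j=0$. Thus the equator contributes zero.

**The edges at the poles.**

Fix a vertex $p=p_j$. Let $s$ be its parameter on the even-numbered side through it, and put

$$\mu=\arg(s+i\sqrt q),\qquad\delta=\arg(B+ic\sin\psi).$$

Both of these complex numbers have modulus $\sqrt{s^2+q}$. In the plane of $E$ we have

$$m(B\mp ic\sin\psi)=(A\mp c\cos\psi)(p\pm c),$$

and (2.4) shows that $e$ is a positive multiple of $m(s+i\sqrt q)$. Hence the vector $\hat e$ of the even side makes the angles $\mu+\delta$ and $\mu-\delta$ with $p-N$ and $p-S$, respectively. These angles lie in $(0,\pi)$ because the foci are on the inner side of the tangent. On the odd side both $s$ and the direction are reversed, which interchanges the two angles.

These angles do not change during the flex. In $\mathcal P_\varphi$, let $\chi$ and $\chi'$ be the dihedral angles at $p-N$ and $p-S$ of the trihedral angle $(p-N,p-S,\hat e)$ for the even side. For the odd side they are $\chi'$ and $\chi$. Put $\beta_j=\chi'-\chi$.

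We use Napier's analogy, as Alexandrov did for the Bricard octahedra [1]. It says that if a spherical triangle has sides $\alpha,\alpha'$ enclosing the angle $\varphi$, and opposite angles $\chi',\chi$ respectively, then

$$\tan\frac{\chi'-\chi}2=\frac{\sin\frac12(\alpha-\alpha')}{\sin\frac12(\alpha+\alpha')}\cot\frac\varphi2 .$$

In our case this gives

$$\tan\frac{\beta_j}2=\frac{\sin\delta}{\sin\mu}\cot\frac\varphi2=\frac{c\sin\psi_j}{\sqrt{a^2-c^2\cos^2\psi_j}}\cot\frac\varphi2. \tag{4.1}$$

Both trihedral angles are positively oriented. So the rotation from the plane of the even face to that of the odd face has angle $\beta_j$, both about $p-N$ and about $p-S$. The faces of the $j$th sector direct these edges from $N$ to $p_j$ and from $p_j$ to $S$. Their dihedral angles are therefore $(-1)^j\beta_j$ and $-(-1)^j\beta_j$. By (2.1), the two edges together contribute

$$(-1)^j\,2c\cos\psi_j\,f(\beta_j).$$

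By (4.1), adding $\pi$ to $\psi_j$ changes the signs of both $\cos\psi_j$ and $\beta_j$. Condition (B) now shows that the contributions of $p_j$ and $p_{j+3}$ cancel. This proves the following.

**Theorem 2.** *For every balanced hexagon, all Dehn invariants of $\mathcal P_\varphi$ are zero for $0\leqslant\varphi\leqslant\pi$. In particular, they are zero throughout the flex of $\mathcal S$.*

**Discussion.**

For $\mathcal S$ we have $\psi_2=\psi_5$. By (4.1), the dihedral angles at $\langle N,p_2\rangle$ and $\langle N,p_5\rangle$ add up to a multiple of $\pi$. This is the sum that was claimed to vary in [2, § 4]. Theorem 2 also follows from Theorem 1 and the general theorem of [5], but the argument above does not use that theorem.
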